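# Surface Code Error Correction on a Lattice with Hidden Defects

Claude

*Autonomous unpublished manuscript*

## Abstract

Schemes for running the surface code on a defective lattice start from an exact list of faulty devices and compile a circuit around them. We prove that neither step is necessary. We construct one nearest-neighbor circuit, shared by all chips of a given size and yield, together with a matching decoder. The qubit yield may be any number above the site percolation threshold, about 59.3%. In addition, a small constant fraction of the qubits may be *hidden defects*, which are unknown to the decoder and are controlled by an adversary in every round. On all but a fraction $\exp(-L^{1/2-o(1)})$ of $L\times L$ chips, a logical qubit survives $T$ rounds of circuit noise of strength $p\le p_0$ except with probability $(T+1)(p/p_0)^{\kappa L}$, where $p_0,\kappa>0$ are constants. The main ingredient is a sparse schedule of single-qubit measurements on square patches of many sizes. Without it, the same circuit has no threshold at any positive density of hidden defects. The results are asymptotic, and the constants are far from practical values.

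## 1. Introduction

A large quantum chip will contain devices that never work. Stace et al. showed that the surface code tolerates missing qubits if the damaged stabilizers are merged [1]. Nagayama et al. built circuits for the merged stabilizers and simulated them [2]. They found thresholds near 0.3% at 95% yield and near 0.15% at 90% yield, and no useful error suppression at 80% yield. They assumed that testing locates every fault, that no device fails later, and that a circuit is compiled for each chip.

Later work improved the circuits by measuring gauge operators [3], most recently in the LUCI framework [4–6]. Strikis, Benjamin and Brown proved a threshold theorem for a small density of defects at known positions under phenomenological noise [7]. A defect that appears during a run can be isolated once it has been detected [7, 8]. All of these schemes must know where a defect is in order to protect against it.

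Defects at unknown positions have been handled with other codes. Bombín proved that three-dimensional single-shot codes tolerate them, and argued that two-dimensional topological codes cannot tolerate general time-correlated faults [9]. Pattison, Haah and Preskill gave a planar architecture, based on concatenated codes, that tolerates dilute defective qubits [10]. For the surface code the obstacle is that a hidden defect can falsify the neighboring stabilizers in every round, so repeated measurement does not help.

In this paper we remove all three assumptions of [2] and prove a circuit-level threshold at every yield above the percolation point, including 80%. To our knowledge this is the first threshold theorem for the surface code with permanent adversarial defects at unknown positions.

We borrow the gauge operators of [4–6], the path counting of Dennis et al. [11], and a hierarchy of sparse defect sets in the style of Gács and of Bravyi and Haah [12]. Single-qubit measurements around a known puncture appear in [7]. Our contributions are a measurement schedule that needs no defect positions, the decoder for it, and a stabilizer circuit that adapts itself to dead devices.

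## 2. Surface code quantum memory

Qubits sit on $V=\{1,\dots,L\}^2$, with a coupler on each nearest-neighbor edge. Every qubit belongs to the code, as in the mid-cycle picture of [4, 13]. The gates are CNOTs and nondestructive single-qubit $X$ and $Z$ measurements. Distances in the plane use the maximum norm.

For $0\le\alpha,\beta\le L$, *plaquette* $(\alpha,\beta)$ is the set $(\{\alpha,\alpha+1\}\times\{\beta,\beta+1\})\cap V$. It has type $Z$ if $\alpha+\beta$ is even and type $X$ otherwise, and it carries the corresponding product of Pauli operators. Each qubit lies in two plaquettes of each type.

All plaquettes are *measured* except the $Z$ plaquettes with $\alpha\in\{0,L\}$ and the $X$ plaquettes with $\beta\in\{0,L\}$. The measured plaquettes commute. The $Z$ plaquettes with $\alpha=0$ multiply to $Z$ on the left column, and the $X$ plaquettes with $\beta=0$ multiply to $X$ on the bottom row. These two operators anticommute, and each commutes with every measured plaquette.

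We describe the sector of $Z$ stabilizers, which detect $X$ errors. The other sector is obtained by exchanging $X$ with $Z$, $\alpha$ with $\beta$, and the odd levels of Section 3.3 with the even ones.

## 3. The structure of the code on a lattice with hidden defects

### 3.1 Stabilizers from a defect map

A *map* lists each qubit and coupler as working or dead. It is used only in classical processing, and it may contain mistakes. In this subsection, "working" and "dead" refer to the map.

An edge is *live* if its coupler and both of its qubits work, and *dead* otherwise. The *pieces* of a measured plaquette are the connected components of its working qubits under its live edges. A piece carries a Pauli product of the same type as its plaquette.

Joining any two plaquettes that share a dead edge partitions the plaquettes into *clusters*. The map is *encodable* if no cluster reaches two opposite sides, that is, both $\alpha=0$ and $\alpha=L$, or both $\beta=0$ and $\beta=L$.

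Fix an integer $b\ge2$. After discarding fewer than $b$ rows and columns, we may assume $L=(n-1)b+1$. The *cell* of a plaquette $v=(\alpha,\beta)$ is
$$c(v)=(\lceil\alpha/b\rceil,\lceil\beta/b\rceil)\in\Lambda=\{0,\dots,n\}^2 .$$
The same formula gives the cell of a qubit. Cells in columns $1,\dots,n-1$ are *interior*.

Choose a representative plaquette in each cluster, with $\alpha\in\{0,L\}$ whenever possible. Let $h(v)$ be the cell of the representative of the cluster of $v$. Let $S_c$ be the product of the $Z$ plaquettes $v$ with $h(v)=c$. The *checks* are the $S_c$ with $c$ interior. The logical operator $\bar Z$ is the product of the $S_c$ over column $0$.

**Lemma 1.** For an encodable map, the checks and $\bar Z$ act only on working qubits and commute with every $X$ piece. The operators $\bar X$ and $\bar Z$ anticommute.

*Proof.* Let $U$ be a measured $X$ plaquette, and let $g$ be a piece of $U$ or a single dead qubit of $U$. Each qubit lies in two $Z$ plaquettes, so an even number of $Z$ plaquettes $v$ overlap $g$ oddly. For such a $v$ there are two cases.

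- The set $U\cap v$ is an edge with exactly one end in $g$. This edge is dead, so $v$ is in the cluster of $U$.
- The set $U\cap v$ is one qubit. Then $U$ and $v$ both have $\alpha=0$, or both have $\alpha=L$.

Hence the cells $h(v)$ all coincide, or all lie in the same boundary column. Every check, and $\bar Z$, therefore overlaps $g$ evenly. Since each dead qubit lies in a measured $X$ plaquette, this proves the first sentence.

Finally, $\bar Z$ is the left-column operator times measured plaquettes, and $\bar X$ is the bottom-row operator times measured plaquettes. So they anticommute. ∎

### 3.2 Stabilizer circuits that need no map

We take dead devices to be *inert*: a CNOT across a dead edge acts as the identity. If the hardware behaves otherwise, the gates that the map lists as dead can be switched off, with the same effect.

**Lemma 2.** For each qubit $r$ of a measured plaquette there is a fixed circuit of bounded depth on that plaquette with the following property. For every pattern of dead devices in which $r$ works, the circuit measures the piece containing $r$ and does nothing else.

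*Proof.* Consider a $Z$ plaquette with four qubits. Give each edge a variable over $\mathbb F_2$, equal to 1 if the edge is live. For a polynomial $a$ in these variables, let $G_{ij}(a)$ be the map $x_j\mapsto x_j+ax_i$ on basis states. A physical CNOT implements $G_{ij}(a)$ with $a$ the variable of the edge $ij$.

Applying $G_{ij}(a)$ and then $G_{ij}(a')$ gives $G_{ij}(a+a')$. For distinct $i,k,j$, the sequence
$$G_{ik}(a),\quad G_{kj}(a'),\quad G_{ik}(a),\quad G_{kj}(a')$$
gives $G_{ij}(aa')$. This is the standard commutator identity, used in a similar way in [14]. By induction we obtain $G_{ij}(a)$ whenever $a$ is the product of the variables along an arc of the 4-cycle from $i$ to $j$.

Now pick a third qubit $k$. The arc from $i$ to $k$ through $j$ and the arc from $k$ to $j$ through $i$ together cover the cycle. The variables are idempotent, so we also obtain $G_{ij}(a)$ with $a$ the product of all four variables.

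Let $a_1,a_2$ be the products along the two arcs from $i$ to $r$. Then $\chi_i=a_1+a_2+a_1a_2$ indicates whether $i$ is connected to $r$, and we can implement $G_{ir}(\chi_i)$. Apply this gate for each $i\ne r$, measure $Z_r$, and undo the gates.

For a two-qubit plaquette, $\chi_i$ is a single variable. For an $X$ plaquette, reverse every CNOT and measure $X_r$. ∎

### 3.3 Building the whole circuit

A *round* consists of an $X$ phase followed by a $Z$ phase. The $Z$ phase runs Lemma 2 for every qubit of every measured $Z$ plaquette, in two batches of disjoint plaquettes. It then reads the $Z$ patches scheduled for that round. The $X$ phase is analogous. A round has constant depth $\Delta$.

To define the patches, set $w_1=2^8$ and $T_0=1$, and for $j\ge1$ set
$$K_j=2^{j+10},\qquad m_j=2^{j^2},\qquad s_j=K_jm_jw_j,\qquad w_{j+1}=K_js_j,$$
$$\tau_j=K_js_jT_{j-1},\qquad T_j=K_j^2\tau_j .$$
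We use the levels $j\le J$, where $J$ is the largest integer with $s_J\le n/128$. All these lengths are powers of two, so the tilings below, aligned at the origin, are nested.

Tile $\Lambda$ by squares of side $s_j$, indexed by pairs $(i,k)$. The level-$j$ *patch* of a tile consists of that tile and its eight neighbors, restricted to $\Lambda$. It is read in the rounds
$$t\equiv\tau_j\big[(i\bmod K_j)+K_j(k\bmod K_j)\big]\pmod{T_j}.$$
Odd levels give $Z$ patches and even levels give $X$ patches. To read a $Z$ patch, measure $Z$ on every qubit of every $Z$ plaquette whose cell is in the patch. An $X$ patch is read analogously.

A $Z$ patch supplies all its plaquette values from one string of bits. A defect deep inside can corrupt its own bits, but not the parity around a loop that encloses it. The price is that the patch erases $X$ information, which the decoder must allow for.

### 3.4 Adapting matching to hidden defects

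Let $o_v(t)$ be the reported parity of the working qubits of a measured $Z$ plaquette $v$ in round $t$. If $c(v)$ lies in a $Z$ patch read in that round, compute it from the single-qubit outcomes. Otherwise add one outcome for each piece of $v$. Put $o_v(0)=0$. There is a *detection event* at $(c,t)$, for interior $c$, if
$$\sum_{v:\,h(v)=c}\big(o_v(t)+o_v(t-1)\big)\quad\text{is odd}.$$

Following [2], we call the matching graph the *nest*. Its *ordinary vertices* are the pairs $(c,t)$ with $c\in\Lambda$ and *layer* $t\in\{1,\dots,T+1\}$. Those in columns $0$ and $n$ are the *west* and *east* vertices. The remaining vertices are *hubs*. There are three kinds of edges.

1. **Unit edges**, of weight 1. They join cells at distance 1 in the same layer. They also join $(c,t)$ to $(c,t+1)$, *unless* $c$ lies in a $Z$ patch read in round $t$.
2. **Erasure hub edges**, of weight $2s_j$. Each reading of a level-$j$ $X$ patch in round $t$ has a hub. Its *footprint* is the set of cells within distance 2 of the patch, and it is joined to these cells in layer $t$. In the other sector it lies in layer $t+1$, because of the order of the phases.
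3. **Column hub edges**, of weight $w_j$. For each odd $j\le J$, tile $\Lambda$ by squares $Q$ of side $w_j$. The footprint $Q^+$ is the set of cells within distance 1 of $Q$. *Cut* the time axis between layers $t$ and $t+1$ whenever a $Z$ patch of level at least $j$ that contains $Q^+$ is read in round $t$. Each resulting interval $I$ has a hub, joined to all of $Q^+\times I$.

A column hub represents the hypothesis that $Q$ is defective throughout $I$. The nest contains all such hypotheses and does not depend on the chip.

The decoder finds a minimum-weight edge set $C$ whose odd-degree vertices, apart from west and east vertices, are exactly the detection events. This matching problem is solvable in time polynomial in $L$ and $T$ [15]. The *west parity* of an edge set is its total degree at west vertices, modulo 2. The decoder applies $\bar X$ if the west parity of $C$ is odd.

## 4. Analytical results

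We make the following assumptions.

- **Dead devices.** Each qubit works with probability $y$ and each coupler with probability $z$, independently.
- **Hidden defects.** Given the dead devices, a random set $D$ of qubits satisfies $\Pr[A\subseteq D]\le f^{|A|}$ for every set $A$. Every circuit location involving a qubit of $D$ is faulty in every round. The map is correct except possibly on qubits in $D$ and on couplers with an end in $D$.
- **Transient faults.** Given the chip, a random set $F$ of circuit locations satisfies $\Pr[A\subseteq F]\le p^{|A|}$ for every set $A$. These locations are also faulty.

Here a *chip* consists of the dead devices, the map and $D$. Faulty locations perform arbitrary operations, which may share an environment and depend on earlier outcomes. In particular, a hidden defect may behave well for a time and then fail. Because wrong map entries occur only at faulty locations, we may take the ideal circuit to be the one described by the map.

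The logical qubit starts maximally entangled with a noiseless reference $R$, with all checks of both sectors equal to $+1$. We run $T$ noisy rounds and, as is customary, one ideal round without patches. The memory succeeds if $\bar XX_R=\bar ZZ_R=+1$ after correction.

Call $(y,z)$ *percolating* if there are constants $C_0,\xi$ such that, on the infinite lattice, the true cluster of a given plaquette reaches distance $r$ with probability at most $C_0e^{-r/\xi}$. This holds in the following cases.

- $z=1$ and $y>p_c$, where $p_c$ is the site percolation threshold of the square lattice. A chain of dead edges gives a chain of dead sites with diagonal steps allowed, and the radius of such chains has an exponential tail when $y>p_c$ [16]. Numerically $p_c\approx0.5927$, and rigorously $p_c<0.68$ [17].
- $yz^2>p_c$. Charge each dead coupler to its left or lower end and use the first case.
- $y=1$ and $z>1/2$, by exponential decay in subcritical bond percolation on the dual lattice [16].

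**Theorem.** For every percolating $(y,z)$ there are $b$ and $f_0,p_0,\kappa>0$ such that the following holds for $f\le f_0$ and all large $L$. A chip is *good* except with probability $\exp(-L^{1/2-o(1)})$. On every good chip, for all $T\ge1$, all $p\le p_0$ and every adversary,
$$\Pr[\text{failure}]\le(T+1)\,(p/p_0)^{\kappa L}.$$

Taking $y=z=1$ gives the case in which nothing at all is known about the defects. We first show that the patches cannot be omitted, and then prove the theorem.

### 4.1 The circuit without patches

**Proposition.** Let $y=z=1$, and let each qubit be a hidden defect independently with probability $f>0$. Let each qubit be flipped independently with probability $p\in(0,\frac12]$ at the start of each noisy round. Omit the patches, and let $T\ge C_1\log L$ for a suitable $C_1=C_1(f,p)$. On a fraction $1-o(1)$ of chips, some adversary makes every decoder fail with probability at least $\frac12-o(1)$.

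*Proof.* Call a $Z$ plaquette *blind* if it contains a defect. Applying $X$ to the defect before and after a plaquette circuit flips the outcome and does nothing else. The adversary uses this to make all blind outcomes uniformly random.

Blocks of a large constant size contain a defect with probability close to 1. By a Peierls argument, such blocks form a left–right crossing with probability $1-o(1)$. There is then a sequence of at most $L^2$ $Z$ plaquettes from the left side to the right side whose intermediate terms are blind. Consecutive terms are the endpoints of error strings of at most $r=r(f)$ qubits.

Generate the noise by *scrambling* each qubit with probability $2p$, where a scrambled qubit flips with probability $\frac12$. Except with probability $L^2(1-(2p)^r)^T=o(1)$, each string is completely scrambled in some round.

Condition on the scrambled locations, and toggle the flips along each string in such a round. This preserves probabilities and flips $\bar Z$. It changes no outcome in the final round, and only blind plaquette values before then. The record is therefore independent of the change in $\bar Z$. ∎

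### 4.2 Faults as edges of the nest

A cluster is *small* if its cells are pairwise within distance 1, and *large* otherwise. A cell is *rough* if it contains a plaquette of a large cluster. A cell is *defective* if it is rough or lies within distance 2 of the cell of a qubit in $D$.

Assign each transient fault to a fixed qubit of its location. A vertex $(c,t)$ is *noisy* if a transient fault of round $t-1$ or $t$ has its cell within distance 2 of $c$.

**Lemma 3.** Let the map be encodable, and fix Pauli errors at the faulty locations. For every possible record there is an edge set $E$ with these properties:

- Its odd-degree vertices, apart from west and east vertices, are the detection events.
- Its west parity equals the change in $\bar Z$.
- Each of its edges is (a) a unit edge with both ends noisy, (b) a unit edge with both ends in defective cells, or (c) an edge of an erasure hub.

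*Proof.* Discard the $X$-type outcomes. Measuring an $X$-type operator then amounts to applying it with probability $\frac12$. The $Z$-type outcomes and the final value of $\bar Z$ are thus those of a classical bit string on the working qubits. This string starts at some $x(0)$ with all checks even.

A Pauli fault inside a circuit of Lemma 2 can be moved to the end of that circuit. There it is a Pauli operator on the plaquette, possibly together with a wrong outcome.

Define $x_q(t)$ to be the reported bit if $q$ is read in a $Z$ patch in round $t$. Otherwise let it be the value of $q$ at the start of that round's $Z$ phase. Two facts follow.

First, $x(t)+x(t-1)$ is a sum of $X$ pieces plus a set $e(t)$ of qubits. Each qubit of $e(t)$ is read in an $X$ patch in round $t$, or lies within distance 1 of a fault of round $t-1$ or $t$. By Lemma 1, the pieces affect neither the checks nor $\bar Z$.

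Second, among plaquettes with $h(v)$ interior, $o_v(t)$ equals the parity of $x(t)$ on $v$ except on a set $\mu(t)$. Each $v\in\mu(t)$ contains a qubit within distance 1 of a fault of round $t$. Moreover, $c(v)$ lies in no $Z$ patch read in round $t$.

For each $Z$ plaquette $v$, fix a walk $\pi(v)$ from $c(v)$ to $h(v)$. If the cluster of $v$ is small, the walk has at most one step. If it is large, the walk stays in rough cells. Let $E$ be the sum modulo 2 of the following walks.

- For $q\in e(t)$, let $u,v$ be the two $Z$ plaquettes containing $q$. In layer $t$, take $\pi(u)$, the step from $c(u)$ to $c(v)$ if these differ, and $\pi(v)$.
- For $v\in\mu(t)$, take $\pi(v)$ in layer $t$, the edge from $(c(v),t)$ to $(c(v),t+1)$, and $\pi(v)$ in layer $t+1$. The second fact shows that this time edge exists.

The ends of the first walk are $h(u)$ and $h(v)$, which record the operators $S_c$ flipped by $X_q$. The ends of the second are the two detection events caused by a wrong value of $o_v(t)$. So $E$ has the required odd-degree vertices and west parity.

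Edges on the walks of large clusters have type (b). Every other edge caused by a fault lies within two cells of that fault, since $b\ge2$. It has type (a) if the fault is transient and type (b) if it comes from $D$. Every remaining edge lies in the footprint of an erasure hub, in that hub's layer. Replace it by the two edges through the hub. ∎

### 4.3 A criterion for good chips

Let $j_0$ and $J'$ be the smallest and largest levels that have column hubs in the sector. We *mark* squares recursively.

- A square of side $w_{j_0}$ is marked if it contains a defective cell.
- A square of side $w_{j+2}$ is marked if it contains at least $m_j$ marked squares of side $w_j$. It is the *parent* of those smaller squares.

A chip is **good** if its map is encodable and, in both sectors, no square of side $w_{J'+2}$ is marked.

**Lemma 4.** For suitable $b$ and $f_0$, a chip fails to be good with probability at most $\exp(-L^{1/2-o(1)})$.

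The proof is in Appendix A. From now on, fix a good chip.

A marked square with an unmarked parent is *active*. Every defective cell lies in an active square of level at most $J'$. Each parent contains fewer than $m_j$ active squares of level $j$. We call a hub *active* if it is an erasure hub or a column hub over an active square.

Consider an edge of type (b), and let $Q$ be an active square containing one of its cells. Both ends lie over $Q^+$. They also lie in the same interval, because a cut for $Q$ removes every time edge over $Q^+$. We can therefore replace the edge by two edges through an active hub. After these replacements:

$(*)$ Every edge of $E$ is a unit edge with both ends noisy, or an edge of an active hub.

All paths below are simple and have ordinary vertices as endpoints. Passing through a hub costs at least the diameter of its footprint, since $2w_j\ge w_j+1$ and $4s_j\ge3s_j+3$. Hence **the cells on a path have diameter at most its weight.**

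A level-$j$ square $Q$ lies in one tile of side $s_j$. The patch of that tile contains $Q^+$ and is read every $T_j$ rounds. We call these the *own rounds* of $Q$. In particular, a level-$j$ column hub spans at most $T_j$ layers.

**Lemma 5.** On a west–east path of weight $W$, the edges of active hubs have total weight less than $W/4$.

*Proof.* We bound each level separately.

*Even levels.* We claim that a path between neighbors of two distinct level-$j$ erasure hubs has weight at least $K_js_j/2$.

If the hubs are in the same layer, their footprints are at distance at least $(K_j-3)s_j-4$, which suffices. Otherwise their layers differ by at least $\tau_j$. A path that uses a column hub above level $j$ has weight at least $2w_{j+1}=2K_js_j$. Any other path advances at most $T_{j-1}$ layers per unit of weight, so its weight is at least $\tau_j/T_{j-1}=K_js_j$. This proves the claim.

The west–east path therefore visits at most $1+2W/(K_js_j)$ such hubs. Their total weight is at most
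$$4s_j+8W/K_j .$$

*Odd levels.* We claim that the ordinary vertices of a path $\sigma$ of weight less than $s_j/2$ are adjacent to at most $40m_j$ active level-$j$ hubs.

The cells within distance 1 of $\sigma$ meet at most four parent squares. So $\sigma$ meets the footprints of at most $4m_j$ active level-$j$ squares. Fix one of them, $Q$, and let $B$ be the patch of its tile.

The path $\sigma$ cannot pass between layers $\le t$ and layers $>t$ when $t$ is an own round of $Q$. There are three possibilities to exclude.

- All cells of $\sigma$ lie in $B$, so it has no time edge at round $t$.
- A column hub above level $j$ is heavier than $\sigma$.
- A column hub of level at most $j$ on $\sigma$ has its footprint within distance $s_j/2+w_j+2\le s_j$ of the tile. This footprint lies in $B$, so the column is cut at $t$.

Thus $\sigma$ stays between two consecutive own rounds. In that period $Q$ has at most nine other cuts. Eight can come from the patches of neighboring tiles. One can come from higher levels, which are read only at multiples of $T_j$. So $\sigma$ is adjacent to at most ten hubs over $Q$, and the claim follows.

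Consequently, any $40m_j+1$ successive visits to active level-$j$ hubs enclose a subpath of weight at least $s_j/2$. There are at most $40m_j(1+2W/s_j)$ visits, each of weight $2w_j$. Since $m_jw_j=s_j/K_j$, their total weight is at most
$$4s_j+160W/K_j .$$

*Summing the levels.* We have $\sum_j160/K_j\le5/32$ and $\sum_{j\le J}4s_j\le8s_J\le n/16$. A west–east path has $W\ge n$, so the total is at most $7W/32$. ∎

### 4.4 Logical error rate of a good chip

**Lemma 6.** At most $12^W$ paths of weight $W$ start at any given ordinary vertex.

The proof is in Appendix B.

*Proof of the theorem.* Call the transient fault set *benign* if, in both sectors, every west–east path has fewer than $W/4$ unit edges with both ends noisy, where $W$ is its weight. This condition depends only on the positions of the faults.

*Pauli faults.* Suppose the decoder fails in one sector. Then $E+C$ has odd west parity, and its odd-degree vertices are all west or east. So it contains a west–east path $\gamma$, of some weight $W\ge n$.

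The set $C+\gamma$ explains the same detection events as $C$. By minimality of $C$, at least half the weight of $\gamma$ lies outside $C$, and hence in $E$. By $(*)$ and Lemma 5, more than $W/4$ edges of $\gamma$ are unit edges with both ends noisy. For a benign fault set, then, the decoder succeeds for every choice of Pauli errors and every possible record.

*Arbitrary faults.* Fix a benign fault set and a record. Expand each faulty operation in Pauli operators placed before and after the ideal operation, with coefficients acting on the environment. The final state is a linear combination of final states of Pauli-fault runs with the same record. After the same correction, each of these satisfies $\bar XX_R=\bar ZZ_R=+1$. So does their sum.

*Probability of a fault set that is not benign.* There are $(n+1)(T+1)$ west vertices. Each starts at most $12^W$ paths of weight $W$, and each path has at most $2^W$ subsets of unit edges.

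A subset of at least $W/4$ edges of a path has at least $W/4$ distinct endpoints. At least $W/200$ of them agree modulo $(5,5,2)$ in their three coordinates. For these vertices to be noisy, each needs a fault in its own set of at most $50b^2\Delta$ locations, and these sets are disjoint. This has probability at most $(50b^2\Delta p)^{W/200}$.

Define $p_0$ by $(50b^2\Delta p_0)^{1/200}=1/48$. Summing over both sectors gives
$$\Pr[\text{failure}]\le2(n+1)(T+1)\sum_{W\ge n}2^{-W}(p/p_0)^{W/200}\le(T+1)(p/p_0)^{n/200}$$
for $n\ge5$. Since $n\ge L/b$, we may take $\kappa=1/(200b)$. Lemma 4 completes the proof. ∎

## 5. Discussion

The surface code remains scalable when its circuit is fixed in advance, its defect map is wrong at a constant rate, and a constant fraction of its qubits is adversarial. The accuracy required of testing does not grow with the chip. No culling is needed, because the fraction of bad chips tends to zero. At $p=0$, a good chip stores its qubit indefinitely, whatever the hidden defects do.

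Two features of the theorem are optimal for this code. For $z=1$ and $y<p_c$, a large chip with high probability has no live crossing, so its true map is unencodable. The exponent cannot grow faster than linearly in $L$, because flipping the working qubits of the bottom row is an undetectable logical error.

There is no conflict with Bombín's argument [9], which relies on faults that travel across the lattice. Our hidden defects act arbitrarily in time but stay in place.

The theorem does not improve the simulated threshold values of [2–6]. Its constants $p_0$ and $f_0$ are extremely small, and even the first patches are far larger than present chips. It also treats storage only. It remains open whether one or two levels of modest patches help at realistic sizes, and whether the fraction of bad chips can be reduced to $e^{-\Omega(L)}$.

## Appendix A. The fraction of bad chips

We prove Lemma 4.

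**Defective cells are rare.** Let the *block* of a cell $c$ be the $5\times5$ square of cells centered on it. If $c$ is rough, the map contains a chain of dead edges leading from a plaquette of $c$ to distance at least $b/2$. Stopped when it first reaches that distance, the chain involves only devices in the block. If the block contains no qubit of $D$, the same chain is present among the true dead devices.

So a defective cell requires one of two events. The first is that such a true chain exists. It depends only on the devices in the block and has probability at most $\varepsilon(b)=b^2C_0e^{-b/(2\xi)}$. The second is that $D$ contains one of the at most $25b^2$ qubits of the block.

Take $k$ cells with disjoint blocks and sum over which event occurs at each. All $k$ are defective with probability at most $(\varepsilon(b)+25b^2f)^k$. Any set $A$ of cells contains at least $|A|/25$ cells with disjoint blocks. Hence
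$$\Pr[\text{all cells of }A\text{ are defective}]\le\varphi^{|A|},\qquad\varphi=(\varepsilon(b)+25b^2f)^{1/25}.$$
We can make $\varphi$ as small as we wish by choosing first $b$ and then $f_0$.

**Encodability.** A cluster joining opposite sides gives a self-avoiding path of $n+1$ rough cells that starts on a side of $\Lambda$. This has probability at most $2(n+1)8^n\varphi^{n+1}$, which is $e^{-\Omega(n)}$ for $\varphi\le1/16$.

**Marked squares.** Put $\nu_{j_0}=1$ and $\nu_{j+2}=m_j\nu_j$. A marked square of side $w_j$ contains a *witness* of $\nu_j$ distinct defective cells. The witness is built by choosing $m_{j-2}$ marked subsquares and a witness in each. The number $N_j$ of possible witnesses in a given square satisfies
$$N_{j_0}\le w_{j_0}^2,\qquad N_{j+2}\le(w_{j+2}^2N_j)^{m_j}.$$
Therefore
$$\frac{\log N_{j+2}}{\nu_{j+2}}\le\frac{\log N_j}{\nu_j}+\frac{2\log w_{j+2}}{\nu_j}.$$
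The last terms are summable, because $\log w_{j+2}=O(j^3)$ and $\nu_j\ge2^{(j-2)^2}$ for $j>j_0$. So $N_j\le a^{\nu_j}$ for an absolute constant $a$.

Choose $\varphi\le\min\{1/16,\,1/(2a)\}$. A given square is then marked with probability at most $2^{-\nu_j}$. From the definitions of the scales and of $J$,
$$\log_2\nu_{J'+2}=J^3/6+O(J^2),\qquad\log_2n=J^3/3+O(J^2).$$
Thus $\nu_{J'+2}=n^{1/2-o(1)}$. A union bound over at most $(n+1)^2$ squares in each sector proves the lemma. ∎

## Appendix B. Counting paths in the nest

We prove Lemma 6. A *move* goes from one ordinary vertex to another, along a unit edge or through a hub.

Put $\ell=\log_2w_j$. The definitions give $\ell\ge8j$, $s_j\le w_j^3$ and $T_j\le s_j^{4j}$. A level-$j$ column hub has at most $(w_j+2)^2T_j$ neighbors, and
$$\log_2\big[(w_j+2)^2T_j\big]\le2\ell+2+\tfrac32\ell^2\le2^\ell=w_j .$$
A level-$j$ erasure hub has at most $(3s_j+4)^2\le2^{s_j}$ neighbors.

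An ordinary vertex has at most ten unit edges. At each level it is adjacent to at most four column hubs or one erasure hub. Summing over the moves from any vertex,
$$\sum_{\text{moves}}12^{-\text{weight}}\le\frac{10}{12}+\sum_{j\ge1}\Big(4\cdot2^{w_j}12^{-2w_j}+2^{s_j}12^{-4s_j}\Big)<1 .$$
Induction on $W$, splitting off the first move, shows that at most $12^W$ paths of weight $W$ start at any vertex. ∎
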